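\documentclass[onecolumn,amsmath,amssymb,aps,pra]{revtex4-1}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\dtv}{d_{\rm TV}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pf}{\noindent\textit{Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}

\title{Exact error of the mean-field description for single-shot interference of independent sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how accurately classical fields with random phases reproduce the complete photodetection record of intense phase-invariant sources. When the number fluctuations are of Poissonian order or smaller, the joint probability is proved to approach, in total variation, the mean-field distribution reweighted by an explicit Gaussian factor. This holds for any fixed number of sources and for discrete or continuous detectors, under a condition that is automatic if every mode suffers some loss. We obtain the exact limiting error of the mean-field description and a necessary and sufficient condition for it to vanish. The condition is the same for sub-Poissonian and super-Poissonian light. For two fully detected number states and detectors that determine the phase, it requires equal populations and equal coupling of each detector to the two sources. For a balanced plane-wave fringe with $L$ photons and Fano factor $F$, the error is $[|F-1|+o(1)]/[\Gamma(2/3)(9\pi L)^{1/3}]$, and it originates in the dark fringes.
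\end{abstract}

\maketitle

\section{Introduction}

Independent lasers \cite{Magyar} and independent Bose-Einstein condensates \cite{Andrews} produce fringes in a single shot, although their states contain no relative phase. The usual account replaces each source by a classical mean field with a random phase. It is supported by the localization of the phase during detection \cite{JY,CD,Molmer}, and it gives the correct joint probability when few of the particles are detected \cite{Laloe}. For larger detected fractions, fringes have been deduced from correlation functions \cite{Nara,Dragan}, and the fluctuations of the fringe amplitude have been calculated \cite{Polkovnikov,IGD}.

Less is known about the joint probability itself. Shelankov and Rammer \cite{SR} argued that it takes the mean-field form for any two large number states, even when all particles are counted. Mullin and Lalo\"e \cite{ML} exhibited interferometers where coherence between different phases, their ``quantum angle,'' spoils that form. Kawakubo and Yamamoto \cite{KY} found a peak manifold along the mean-field trajectory. On the basis of estimates and numerical examples, they concluded that the description applies to Poissonian and sub-Poissonian sources and probably fails for super-Poissonian ones.

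For lossless multiports there are saddle-point formulas for individual amplitudes \cite{Shch,Engl}. Recently Botero, de Guise and Melo-Vargas \cite{Botero} established concentration on the classically allowed region for such multiports, allowing partial distinguishability. They identified the slowly varying part of the distribution with the classical measure, and showed that the oscillating part generically disappears when the distinguishability matrix has full rank. With few sources and many detectors, however, the classical measure lives on a thin manifold. It does not describe the shot noise across that manifold, on which the accuracy of the mean-field description depends.

Here we find the limit form of the joint probability in total variation. This distance controls every event at once, including parities and events that involve all detection positions. The result gives the exact limiting error of the mean-field description. It proves the existence of the peak manifold of Ref.~\cite{KY} and gives its profile, but shows that Poissonian statistics is not a boundary of validity. It also decides when the formula of Ref.~\cite{SR} is correct. For plane waves it is correct precisely for equal populations, which is the setting of Javanainen and Yoo \cite{JY}, and there we find the sharp rate of convergence.

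The expansion of number states over a torus of phases is standard \cite{CD,SR,ML,Botero}, and the suppression of the quantum angle by loss is discussed in Ref.~\cite{ML}. Efficient scores and Gaussian limit experiments are borrowed from Le Cam's asymptotic statistics \cite{vdV}. Without interference, our distance formula reduces to a Gaussian comparison of the type known for sampling with and without replacement \cite{DF}.

Section~\ref{sec:model} specifies the sources and detectors. Section~\ref{sec:limit} derives the limit form of the joint probability, and Sec.~\ref{sec:mf} draws the consequences for the mean-field description. Plane-wave fringes are analyzed in Sec.~\ref{sec:fringe}, and Sec.~\ref{sec:concl} concludes. Two longer derivations are placed in the Appendices.

\section{Source fields and photon detection}
\label{sec:model}

\subsection{Sources and the detection record}

Consider $d$ source modes $\hat a=(\hat a_1,\dots,\hat a_d)^{\sf T}$. Fix fractions $\nu_s>0$ with $\sum_s\nu_s=1$, and let the photon-number scale $L$ tend to infinity. The state $\hat\rho$ is a mixture of number states $|N\rangle=|N_1,\dots,N_d\rangle$. Unless stated otherwise, we assume only that
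\begin{equation}
t^{(L)}_s=\frac{N_s-L\nu_s}{\sqrt{L\nu_s}}
\end{equation}
converges in distribution to a random vector $t$. Number states with $N_s=L\nu_s+O(1)$ have $t=0$. Independent binomial, Poissonian or negative-binomial sources with means $L\nu_s$ and fixed Fano factors $F_s$ have independent Gaussian $t_s$ of variance $F_s$.

A photon is registered at a point $x$ of a standard Borel space with a $\sigma$-finite measure $\mu$. The detectors are described by nonzero $d\times d$ matrices $R(x)\ge0$, independent of $L$, with $T=\int R\,d\mu\le1$. For $M$ counters, $\mu$ is the counting measure and $R(m)$ is the detector matrix of Ref.~\cite{KY}. Matrices of rank above one describe finite resolution or partial distinguishability. The record $\{x_1,\dots,x_k\}$ has the Kelley-Kleiner density \cite{KK}
\begin{equation}
P_\rho={\rm Tr}\Big[\hat\rho:e^{-\hat a^\dagger T\hat a}\prod_{i=1}^k\hat a^\dagger R(x_i)\hat a:\Big]
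\label{eq:KK}
\end{equation}
with respect to $\sum_k\mu^{\otimes k}/k!$. We write $\|\cdot\|$ for the $L^1$ norm of such densities, and $\dtv(P,P')=\frac12\|P-P'\|$.

Two cases are treated in parallel. In the \emph{lossy case} $T\neq1$, we put $E=\mathbb R^d$. In the \emph{lossless case} $T=1$, the record reveals the total photon number, and we condition on its value, $\sum_sN_s=L$. Then $t$ lies in $E=\{u:\sum_s\sqrt{\nu_s}\,u_s=0\}$.

For a complex integrable function $\Lambda$, define
\begin{equation}
\PP[\Lambda]=e^{-\int\Lambda\,d\mu}\prod_{i=1}^k\Lambda(x_i).
\end{equation}
In the lossless case, this expression is understood to be restricted to $k=L$ and divided by $e^{-L}L^L/L!$. Put $z_s=\sqrt{\nu_s}\,e^{i\theta_s}$, and let $d\theta$ be the normalized uniform measure on the phases. The mean-field description is
\begin{equation}
I_\theta(x)=z^\dagger R(x)z,\qquad P_\theta=\PP[LI_\theta],\qquad P_{\rm mf}=\int d\theta\,P_\theta .
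\end{equation}
Thus $P_\theta$ is a Poisson process in the lossy case, and the law of $L$ independent photons in the lossless case. For each $x$, $I_\theta(x)$ is a nonzero trigonometric polynomial in $\theta$. By Fubini's theorem, for almost every (a.e.) $\theta$ we have $I_\theta>0$ a.e. We disregard the remaining phases.

\subsection{Coherence between different phases}

Let $|\alpha_\theta\rangle$ be the coherent state with amplitudes $\sqrt L z$, and let $z'$ correspond to $\theta'$. Equation~(\ref{eq:KK}) assigns to $|\alpha_{\theta'}\rangle\langle\alpha_\theta|$ the density $e^{L(z^\dagger z'-1)}\PP[Lz^\dagger Rz']$, up to the lossless convention above. Direct integration gives its norm as $e^{-LD}$ in the lossy case and $(1-D)^L\le e^{-LD}$ in the lossless case, where
\begin{equation}
D(\theta,\theta')=1-\re z^\dagger z'-\int\big(|z^\dagger Rz'|-\re z^\dagger Rz'\big)\,d\mu .
\label{eq:D}
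\end{equation}
We need this coherence to decay for distinct phases, and impose the following condition.

\medskip
\noindent\textbf{Condition (A).} For a.e.\ $\theta$, the relations $(1-T)z'=(1-T)z$ and $Rz'z'^\dagger R=Rzz^\dagger R$ (for a.e.\ $x$) together imply that $z'$ is a multiple of $z$.
\medskip

Each of the following is sufficient:
\begin{itemize}
\item All eigenvalues of $T$ are below one, however slightly.
\item $R(x)$ is invertible on a set of positive measure.
\item The pattern $I_\theta$ determines the relative phases for a.e.\ $\theta$.
\end{itemize}

Let $|\theta-\theta'|^2$ be the minimum of $\sum_s\nu_s\tau_s^2$ over all $\tau$ with $\theta+\tau\equiv\theta'$. In the lossless case, phases that differ by a common shift are identified, so the minimizer has $(\sqrt{\nu_s}\,\tau_s)_s\in E$.

\begin{lemma}\label{lem:D}
Under (A), $c(\theta):=\inf_{\theta'\not\equiv\theta}D(\theta,\theta')/|\theta-\theta'|^2$ is positive for a.e.\ $\theta$.
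\end{lemma}

\pf With $v=R^{1/2}z$ and $v'=R^{1/2}z'$, Eq.~(\ref{eq:D}) reads
\[
2D=(z-z')^\dagger(1-T)(z-z')+\int\min_\phi|v-e^{i\phi}v'|^2\,d\mu .
\]
In the Hilbert-Schmidt norm, $|vv^\dagger-v'v'^\dagger|\le2\sqrt{\tr R}\,\min_\phi|v-e^{i\phi}v'|$. Hence $D\ge|\Phi(\theta)-\Phi(\theta')|^2$, where
\[
\Phi(\theta)=\Big((1-T)^{1/2}z/\sqrt2,\ \ vv^\dagger/\sqrt{8\tr R}\Big).
\]
This is a trigonometric polynomial with values in a finite-dimensional subspace of a Hilbert space. In the lossy case $(1-T)z\ne0$ for a.e.\ $\theta$, so the multiple in (A) equals one. In both cases, therefore, the level set of $\Phi$ through a.e.\ $\theta$ is a single point. By analyticity, $d\Phi$ has maximal rank on an open set of full measure, and the constant-rank theorem forces this rank to be $\dim E$. For a.e.\ $\theta$, the ratio $|\Phi(\theta)-\Phi(\theta')|/|\theta-\theta'|$ is then bounded away from zero for $\theta'$ near $\theta$. Compactness gives the same for all other $\theta'$. \epf

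\section{Limit form of the joint probability}
\label{sec:limit}

\subsection{Gaussian weight across the peak manifold}

Let $dm_\theta=I_\theta\,d\mu$, and let $\|\cdot\|_2$ be the norm of $L^2(m_\theta)$. Define real functions $A_s$ and $B_s$ by
\begin{equation}
w_s=A_s+iB_s=\frac{(z^\dagger R)_s\,e^{i\theta_s}}{I_\theta},\qquad\text{that is,}\qquad
A_s=\sqrt{\nu_s}\,\frac{\partial\ln I_\theta}{\partial\nu_s},\quad
B_s=-\frac1{2\sqrt{\nu_s}}\frac{\partial\ln I_\theta}{\partial\theta_s}.
\label{eq:w}
\end{equation}
The $\nu_s$ are treated as independent variables in the derivative. The Cauchy-Schwarz inequality gives $\|w_s\|_2^2\le T_{ss}\le1$, even if the pattern has perfectly dark fringes.

Let $C_s$ be the component of $A_s$ orthogonal to $B_1,\dots,B_d$. It is the part of the response to a change of population that no change of phases can imitate. For $f\in L^2(m_\theta)$ put $X(f)=L^{-1/2}[\sum_if(x_i)-L\int f\,dm_\theta]$. We define a statistic $\Delta_\theta\in E$ and a symmetric matrix $J_\theta$ on $E$ by
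\begin{equation}
u\cdot\Delta_\theta=X(u\cdot C),\qquad u\cdot J_\theta u=\|u\cdot C\|_2^2\qquad(u\in E).
\end{equation}
These are the efficient score and the efficient Fisher information for the populations. In the lossless case $\int w_s\,dm_\theta=\sqrt{\nu_s}$, so $B_s$ and $u\cdot C$ have mean zero. In both cases, the central limit theorem shows that under $P_\theta$ the law of $\Delta_\theta$ tends to the normal law $\mathcal N(0,J_\theta)$.

Now insert $\theta'_s=\theta_s+u_s/\sqrt{L\nu_s}$, with $u\in E$, into Eq.~(\ref{eq:D}). Then
\begin{equation}
z^\dagger Rz'=I_\theta\big(1+f_L/\sqrt L\big),\qquad f_L=\sum_s[iu_s+o(1)]\,w_s .
\label{eq:fL}
\end{equation}
We have $0\le|1+a|-1-\re a\le|a|^2/2$, and the middle expression is $(\im a)^2/2+o(|a|^2)$ for small $a$. Dominated convergence gives $2LD\to|u|^2-\|u\cdot A\|_2^2$. Since $\|u\cdot C\|_2\le\|u\cdot A\|_2$, it follows that
\begin{equation}
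1-J_\theta\ge2c(\theta).
\label{eq:gap}
\end{equation}
Under (A), the following weight is therefore defined for a.e.\ $\theta$:
\begin{equation}
g_\theta(t,\Delta)=\frac{\exp\left[\frac12|t|^2-\frac12(t-\Delta)\cdot(1-J_\theta)^{-1}(t-\Delta)\right]}{\sqrt{\det(1-J_\theta)}} .
\label{eq:g}
\end{equation}
It is bounded and continuous in $\Delta$, and its mean under $\mathcal N(0,J_\theta)$ is one. Hence $Z_L(\theta,t):=\|P_\theta\,g_\theta(t,\Delta_\theta)\|\to1$.

\begin{theorem}\label{thm:1}
Under (A), as $L\to\infty$,
\begin{equation}
\Big\|P_\rho-\int d\theta\,P_\theta\;\E_t\frac{g_\theta(t,\Delta_\theta)}{Z_L(\theta,t)}\Big\|\longrightarrow0 ,
\label{eq:main}
\end{equation}
where $\E_t$ is the average over the limit law of $t$.
\end{theorem}

A shot is thus generated by drawing random phases and then reshaping the shot noise in at most $d$ directions, however many detectors there are.

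Condition (A) cannot be dropped. For a twin number state at a lossless balanced beam splitter, there is only one independent count, and so $J_\theta=0$ a.e. Equation~(\ref{eq:main}) would then predict odd counts with probability tending to $1/2$, whereas they never occur \cite{Campos}.

\subsection{Poisson distributions with complex intensity}

For complex $f\in L^2(m_\theta)$, write $\PP_\theta(f)=\PP[LI_\theta+\sqrt L\,I_\theta f]$.

\begin{lemma}\label{lem:P}
(a) The map $(f,\kappa)\mapsto\PP[LI_\theta+\sqrt L\,I_\theta f+\kappa]$ on $L^2(m_\theta)\times L^1(\mu)$ is entire. On bounded sets it is bounded and Lipschitz, uniformly in $L$ and $\theta$.

(b) If $f_L\to f$ in $L^2(m_\theta)$ and $|\kappa_L|\le{\rm const}\cdot\tr R$, then $\|\PP[LI_\theta+\sqrt L\,I_\theta f_L+\kappa_L]-\PP_\theta(f)\|\to0$.

(c) For real $f$, $\|\PP_\theta(if)-P_\theta\,e^{iX(f)+\|f\|_2^2/2}\|\to0$.
\end{lemma}

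\pf (a) We have $\|\PP[\Lambda]\|\le\exp\int(|\Lambda|-\re\Lambda)\,d\mu$. In the lossy case this is an equality, and in the lossless case it follows from $y^L\le e^{L(y-1)}$ for $y\ge0$. The bound on $|1+a|$ used above shows that the norm of the map is at most $\exp(\frac12\|f\|_2^2+2\int|\kappa|\,d\mu)$. The map is entire for each record, and hence entire with values in $L^1$. Cauchy's estimate gives the Lipschitz bound.

(b) On the set where $\tr R\le\sqrt L\,I_\theta$, write $\kappa_L=\sqrt L\,I_\theta f'_L$. Then $\|f_L'\|_2^2=O(L^{-1/2})$. The rest of $\kappa_L$ tends to zero in $L^1(\mu)$ by dominated convergence. Now apply (a).

(c) Put $f_L=\sqrt L\,(e^{if/\sqrt L}-1)$, which tends to $if$ in $L^2(m_\theta)$. We have the identity
\[
P_\theta\,e^{iX(f)}=\PP_\theta(f_L)\exp\Big[L\int\big(e^{if/\sqrt L}-1-if/\sqrt L\big)\,dm_\theta\Big].
\]
The last factor tends to $e^{-\|f\|_2^2/2}$, and (b) applies. \epf

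The next lemma shows that averaging over the phases removes all components along the $B_s$, even those with complex coefficients. It does not require the phases to be identifiable from the record.

\begin{lemma}\label{lem:avg}
For every measurable set $S$ of phases and every $u\in E$,
\[
\Big\|\int_Sd\theta\,[\PP_\theta(iu\cdot w)-\PP_\theta(iu\cdot C)]\Big\|\to0 .
\]
\end{lemma}

\pf For $h\in\mathbb C^d$ let $G_L(h)=\int_Sd\theta\,[\PP_\theta(iu\cdot w+h\cdot B)-\PP_\theta(iu\cdot w)]$.

First let $h$ be real, and put $\theta'_s=\theta_s-h_s/(2\sqrt{L\nu_s})$, with corresponding functions $w'$. By Eq.~(\ref{eq:w}),
\[
LI_{\theta'}+\sqrt L\,I_{\theta'}\,iu\cdot w'=LI_\theta+\sqrt L\,I_\theta\,(iu\cdot w+h\cdot B)+O(\tr R).
\]
By Lemma~\ref{lem:P} and dominated convergence, the first term in $G_L(h)$ may be replaced by $\PP_{\theta'}(iu\cdot w')$. What remains is the integral of a bounded function over a translate of $S$, minus its integral over $S$. The translation tends to zero, and so $\|G_L(h)\|\to0$.

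Next fix a complex $h_0$, and choose linear functionals $\lambda_L$ of norm one with $\lambda_L(G_L(h_0))=\|G_L(h_0)\|$. The entire functions $\lambda_L\circ G_L$ are locally uniformly bounded. By Montel's theorem they form a normal family. Every limit vanishes on $\mathbb R^d$, and hence identically. Thus $\|G_L(h_0)\|\to0$.

Finally, $iu\cdot C=iu\cdot w+h(\theta)\cdot B$ with a complex $h(\theta)$, which can be chosen measurably by using the pseudoinverse of the Gram matrix of the $B_s$. Outside a set of arbitrarily small measure, $h(\theta)$ is uniformly approximated by functions with finitely many values. Apply the preceding result on each level set. Lemma~\ref{lem:P}(a) bounds the approximation error uniformly in $L$. It also bounds the contribution of the omitted set, because $\|C_s\|_2\le\|w_s\|_2\le1$. \epf

\subsection{Derivation of Theorem~\ref{thm:1}}

By Skorokhod's representation theorem and dominated convergence, it suffices to treat number states with $t^{(L)}\to t$ for a fixed vector $t$. Let $p(N)$ be the product of the Poisson distributions with means $L\nu_s$. For $\epsilon>0$ put $S=\{\theta:c(\theta)\ge\epsilon\}$ and
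\[
|N;S\rangle=p(N)^{-1/2}\int_Sd\theta\,e^{-iN\cdot\theta}|\alpha_\theta\rangle .
\]
The integral over all phases gives $|N\rangle$. By Parseval's identity, the squared norm of $|N\rangle-|N;S\rangle$ is at most $|S^c|\max p/p(N)$, where $|S^c|$ is the measure of the complement. The ratio $\max p/p(N)$ stays bounded. The record density $P_{N,S}$ of $|N;S\rangle$ therefore differs from that of $|N\rangle$ by $O(|S^c|^{1/2})$, uniformly in $L$. This step disposes of caustics and self-crossings of the trajectory. The set $S$ is invariant under a common phase shift, so $|N;S\rangle$ has the same total photon number as $|N\rangle$.

In $|N;S\rangle\langle N;S|$, write the phase of the ket as $\theta'=\theta+\tau$, with $\tau$ the shortest representative, and put $\tau_s=u_s/\sqrt{L\nu_s}$. The normalized measure becomes $du/\prod_s(2\pi\sqrt{L\nu_s})$, and Stirling's formula gives $p(N)\simeq e^{-|t|^2/2}/\prod_s\sqrt{2\pi L\nu_s}$. In the lossless case there are two more factors. The integrand does not depend on the common phase, whose circle has length $2\pi\sqrt L$ in the variables $u$, and the convention for $\PP$ supplies $e^{-L}L^L/L!\simeq(2\pi L)^{-1/2}$. In both cases,
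\begin{align}
P_{N,S}&=[1+o(1)]\,\frac{e^{|t|^2/2}}{(2\pi)^{\dim E/2}}\int du\int_Sd\theta\;1_S(\theta+\tau)\,K_L(\theta,u),\label{eq:PNS}\\
K_L(\theta,u)&=e^{L(z^\dagger z'-1)-iN\cdot\tau}\,\PP[Lz^\dagger Rz'] ,\nonumber
\end{align}
where the domain of $u$ increases to $E$. For $\theta\in S$ we have $\|K_L\|\le e^{-LD}\le e^{-\epsilon|u|^2}$.

Fix $u$. The factor $1_S(\theta+\tau)$ may be dropped as $\tau\to0$. The exponential in $K_L$ tends to $e^{-|u|^2/2-it\cdot u}$. By Eq.~(\ref{eq:fL}) and Lemma~\ref{lem:P}(b), the other factor may be replaced by $\PP_\theta(iu\cdot w)$. Lemma~\ref{lem:avg} and Lemma~\ref{lem:P}(c) then show that the inner integral in Eq.~(\ref{eq:PNS}) differs by $o(1)$ in norm from
\[
\int_Sd\theta\,P_\theta\exp\big[-\tfrac12u\cdot(1-J_\theta)u+iu\cdot(\Delta_\theta-t)\big].
\]
By Eq.~(\ref{eq:gap}), this also has norm at most $e^{-\epsilon|u|^2}$. We may therefore integrate over $u$ by dominated convergence. The Gaussian integral gives $\|P_{N,S}-\int_Sd\theta\,P_\theta\,g_\theta(t,\Delta_\theta)\|\to0$.

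On $S$, the constants $Z_L$ are bounded and tend to one. The phases outside $S$ contribute the norm $|S^c|$ to the integral in Eq.~(\ref{eq:main}). By Lemma~\ref{lem:D}, $|S^c|\to0$ as $\epsilon\to0$, which completes the proof. \epf

\section{Validity of the mean-field description}
\label{sec:mf}

\subsection{The limiting error}

Let $W$ be Gaussian white noise on $L^2(\mu)$, with $\theta$, $t$ and $W$ independent. Define $\Delta^\circ_\theta\in E$ by $u\cdot\Delta_\theta^\circ=W(\sqrt{I_\theta}\,u\cdot C)$, and put
\[
\bar g=\E\,[\,g_\theta(t,\Delta^\circ_\theta)\mid I_\theta,W\,].
\]
This averages the weight over $t$ and over all phases that produce the same pattern.

\begin{theorem}\label{thm:2}
Under (A), $\dtv(P_\rho,P_{\rm mf})\to\mathcal D:=\frac12\E|\bar g-1|$. If the pattern determines the relative phases for a.e.\ $\theta$, then
\begin{equation}
\mathcal D=\int d\theta\;\dtv\Big(J_\theta^{1/2}\,t+(1-J_\theta)^{1/2}\xi,\ \xi\Big),
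\label{eq:Dlim}
\end{equation}
where $\xi$ is a standard Gaussian vector on $E$, independent of $t$, and the distance is between the laws.
\end{theorem}

The first statement is proved in Appendix~\ref{app:A}. For the second, note from Eq.~(\ref{eq:g}) that weighting $\mathcal N(0,J)$ by $g(t,\cdot)$ gives
\begin{equation}
\mathcal N(Jt,\ J-J^2).
\label{eq:tilt}
\end{equation}
When the pattern determines the relative phases, $\bar g=\E_t\,g_\theta(t,\Delta_\theta^\circ)$. Rescaling by $J^{-1/2}$ on the range of $J$ then yields Eq.~(\ref{eq:Dlim}).

The number noise of the sources thus enters the record as if through a beam splitter of transmittance $J_\theta$. Operationally, the best single-shot test between the true source and random-phase classical fields, with equal prior probabilities, succeeds with probability tending to $(1+\mathcal D)/2$.

\subsection{Sub-Poissonian and super-Poissonian sources}

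Suppose that the matrix $F=\E\,tt^{\sf T}$ on $E$ is finite. We call the sources sub-Poissonian if $F<1$, and super-Poissonian if $F>1$, as quadratic forms.

\begin{corollary}\label{cor:1}
Assume (A). For sub-Poissonian and super-Poissonian sources alike, $\mathcal D=0$ if and only if $J_\theta=0$ for a.e.\ $\theta$. Equivalently, for a.e.\ $\theta$, every allowed infinitesimal change of the populations alters the pattern in the same way as some change of the phases.
\end{corollary}

\pf If $J_\theta=0$, then $\Delta^\circ_\theta=0$ and $g_\theta=1$. Conversely, take a real $\varphi\in L^2(\mu)$ and define $b_\theta\in E$ by $u\cdot b_\theta=\int\varphi\sqrt{I_\theta}\,u\cdot C\,d\mu$. Split $W(\varphi)$ into a linear function of $\Delta_\theta^\circ$ and an independent remainder. Equation~(\ref{eq:tilt}) gives
\begin{equation}
\E\,[\,g_\theta\,W(\varphi)^2\mid\theta\,]=\int\varphi^2\,d\mu+b_\theta\cdot(F-1)\,b_\theta .
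\label{eq:var}
\end{equation}
If $\bar g=1$, the last term has average zero over $\theta$. Since $F-1$ is definite, $b_\theta=0$ a.e. Taking $\varphi$ in a countable dense set gives $J_\theta=0$ a.e. \epf

Theorem~\ref{thm:1} places the counts of finitely many detectors within $O(\sqrt L)$ of the mean-field trajectory, in probability, for either kind of source. The peak manifold therefore exists for all finite Fano factors. Equation~(\ref{eq:var}) gives its limiting second moment in the transverse directions.

For diverging Fano factors, the failure anticipated in Ref.~\cite{KY} is complete.

\begin{theorem}\label{thm:3}
In the lossy case, let $\hat\rho$ be a mixture of Poissonian states with mean numbers $L(\nu+\sigma_L\chi_L)$, where $\chi_L$ converges in distribution to a vector $\chi$ with a density on $\mathbb R^d$. Suppose that $\sigma_L=1$, or that $\sigma_L\to0$ with $\sigma_L\sqrt L\to\infty$. Unless $J_\theta=0$ a.e., $\dtv(P_\rho,P_{\rm mf})\to1$.
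\end{theorem}

The proof is in Appendix~\ref{app:A}. The theorem covers thermal light and the gamma-distributed intensities of Ref.~\cite{KY}. Each shot still shows a classical pattern, but its amplitudes are random as well as its phases.

\subsection{Two sources}

For two sources $a$ and $b$, with $\delta=\theta_b-\theta_a$,
\[
I_\theta=\nu_aR_{aa}+\nu_bR_{bb}+2\sqrt{\nu_a\nu_b}\,\re(R_{ab}e^{i\delta}).
\]
Suppose that $\re R_{ab}$ and $\im R_{ab}$ are linearly independent in $L^1(\mu)$, as in the examples of Ref.~\cite{KY}. Then the pattern determines $\delta$, so (A) and Eq.~(\ref{eq:Dlim}) hold.

\begin{corollary}\label{cor:2}
For such detectors, let the sources be sub-Poissonian or super-Poissonian. In the lossy case, $\mathcal D>0$. In the lossless case, $\mathcal D=0$ if and only if $\nu_a=\nu_b$ and $R_{aa}=R_{bb}$ a.e.
\end{corollary}

\pf In the lossy case, $u=(\sqrt{\nu_a},\sqrt{\nu_b})$ gives $u\cdot A=1$. If $J_\theta=0$ a.e., then $\partial_\delta\ln I_\theta$ does not depend on $x$, so the ratios $I_\theta(x)/I_\theta(x')$ do not depend on $\delta$. The Fourier coefficients $R_{ab}(x)$ are then real multiples of one another, contrary to the assumption.

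In the lossless case, $E$ is spanned by $u=(\sqrt{\nu_b},-\sqrt{\nu_a})$, and
\begin{equation}
I_\theta\,u\cdot A=\sqrt{\nu_a\nu_b}\,(R_{aa}-R_{bb})+(\nu_b-\nu_a)\re(R_{ab}e^{i\delta}).
\label{eq:uA}
\end{equation}
We have $J_\theta=0$ exactly when this is a multiple of $\im(R_{ab}e^{i\delta})$. This requires the first term to equal $\re(\beta R_{ab})$ for a constant $\beta$, with $\re(\beta e^{-i\delta})=\nu_a-\nu_b$. The last relation holds for a.e.\ $\delta$ if and only if $\beta=0$ and $\nu_a=\nu_b$. Now apply Corollary~\ref{cor:1}. \epf

The two cases differ because the lossy comparison includes the fluctuation of the total photon number. To compare with a mean field of fixed total number in the presence of loss, one adds an outcome with matrix $1-T$ for the lost photons and uses the lossless case.

\section{Analysis of plane-wave fringes}
\label{sec:fringe}

For two plane waves and ideal position detection, let $x\in(-\pi,\pi]$ be the position within a fringe. Then $d\mu=dx/2\pi$, $R_{aa}=R_{bb}=1$ and $R_{ab}=e^{-ix}$. This arrangement is lossless. With $\varepsilon=|\nu_a-\nu_b|$, the pattern is $I_\theta=1+\sqrt{1-\varepsilon^2}\cos(x-\delta)$.

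\subsection{Unequal populations}

The function $u\cdot A$ in Eq.~(\ref{eq:uA}) is even in $x-\delta$, while the $B_s$ are odd. Hence, for $\varepsilon>0$,
\begin{equation}
J=\varepsilon^2\int\frac{dx}{2\pi}\,\frac{\cos^2x}{1+\sqrt{1-\varepsilon^2}\cos x}=\frac{\varepsilon}{1+\varepsilon}.
\end{equation}
For centered Gaussian $t$, $\mathcal D$ is the distance between centered normal laws of variances $1+J(F-1)$ and $1$. For number states ($t=0$), the two densities cross at $\pm\sqrt{\ln(1+\varepsilon)/\varepsilon}$, which gives
\begin{equation}
\mathcal D={\rm erf}\sqrt{\frac{(1+\varepsilon)\ln(1+\varepsilon)}{2\varepsilon}}-{\rm erf}\sqrt{\frac{\ln(1+\varepsilon)}{2\varepsilon}} .
\end{equation}
This is about $0.10$ for populations in the ratio $3:1$. The random-phase formula of Ref.~\cite{SR} thus locates the fringes correctly, but keeps a finite error at arbitrarily large particle numbers.

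\subsection{Equal populations}

For $\varepsilon=0$ we have $J=0$, and the mean-field description becomes exact although every photon is detected. Its leading error can be evaluated.

\begin{theorem}\label{thm:4}
Let $N_a+N_b=L$. Suppose that each moment of $t^{(L)}=(N_a-N_b)/\sqrt L$ is bounded in $L$, and that the second moment tends to $F$. Record the positions of $k$ randomly chosen photons, with $k/L\to\eta\in(0,1]$. Then the laws of these positions satisfy
\begin{equation}
\lim_{L\to\infty}L^{1/3}\,\dtv\big(P^{(k)}_\rho,P^{(k)}_{\rm mf}\big)=\frac{|F-1|\,\eta^{2/3}}{(9\pi)^{1/3}\,\Gamma(2/3)} .
\label{eq:rate}
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:B}. For the fully detected twin number state, the error is asymptotically about $0.242\,L^{-1/3}$. A super-Poissonian pair with $F=2$ has the same leading error.

The exponent comes from the dark fringes. The proof shows that, to leading order, the likelihood ratio is
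\[
1+\frac{F-1}{4L}\sum_i\Big[\tan^2\frac{x_i-\delta}2-1\Big].
\]
The fluctuation of this sum is governed by the few photons within a distance of order $L^{-1/3}$ of a zero of the pattern. Such photons are slightly rarer for sub-Poissonian sources, and slightly more frequent for super-Poissonian ones.

\section{Conclusion}
\label{sec:concl}

The complete detection record of intense phase-invariant sources is a random-phase mean-field record with a Gaussian reweighting. The reweighting is fixed by the information that the detectors retain about the source populations when the phases are unknown. For sub-Poissonian or super-Poissonian sources with finite Fano factors, the mean-field description is asymptotically exact precisely when this information vanishes. The balanced plane-wave fringe is such a case, and its error decays as $L^{-1/3}$ for $F\neq1$.

We have kept the number of sources and the detectors fixed. Arrangements that violate (A), all of which detect some mode without loss, are not covered by Theorems~\ref{thm:1} and~\ref{thm:2}. They can retain the quantum-angle oscillations of Ref.~\cite{ML}.

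\appendix

\section{Derivation of the limiting error}
\label{app:A}

To prove Theorem~\ref{thm:2}, set $g_\theta$ to zero unless $c(\theta)\ge\epsilon$ and $|t|\le1/\epsilon$. By Theorem~\ref{thm:1}, this changes $\|P_\rho-P_{\rm mf}\|$ and $\E|\bar g-1|$ by at most the probability of the discarded set, up to $o(1)$. We may thus assume that $g$ is bounded and put $Z_L=1$. It remains to show that
\[
Q_L=\int d\theta\,P_\theta\,[\E_t\,g_\theta(t,\Delta_\theta)-1]\qquad\text{satisfies}\qquad\|Q_L\|\to\E|\bar g-1| .
\]

\emph{Upper bound.} Both $P_\theta$ and $X$ depend on $\theta$ only through $I_\theta$. In $Q_L$ we can therefore replace the weight by its conditional average $\bar g_L$ over $(\theta,t)$ given $I_\theta$. This gives $\|Q_L\|\le\int d\theta\,\|P_\theta(\bar g_L-1)\|$. For a fixed pattern, approximate that average by the mean over $j$ independent draws. The mean absolute error is at most $\sup g/\sqrt j$, for every $L$ and for the Gaussian limit. For fixed draws the multivariate central limit theorem applies. Letting $L\to\infty$ and then $j\to\infty$ gives $\limsup\|Q_L\|\le\E|\bar g-1|$.

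\emph{Lower bound.} Take increasingly fine finite partitions of the detector space that generate its $\sigma$-algebra. All patterns and their derivatives lie in the finite-dimensional span of the entries of $R$. From some partition on, the cell integrals are injective on this span, and we use only such partitions.

Let $n$ be the vector of cell counts, $y(\theta)$ the vector of cell integrals of $I_\theta$, and $\mathcal M$ the range of $y$. The map $y$ is polynomial in $\cos\theta_s$ and $\sin\theta_s$. Hence $\mathcal M$ is a compact semialgebraic set whose dimension $q$ is the maximal rank of $dy$. Outside a semialgebraic subset of lower dimension, it is locally a smooth $q$-dimensional manifold \cite{BCR}. The preimage of that subset is semialgebraic and has no interior, so it has measure zero. For a.e.\ $\theta$, therefore, $\mathcal M$ is smooth near $y(\theta)$ and its tangent space is the range of $dy(\theta)$. By Eq.~(\ref{eq:w}), its normal vectors are the cellwise constant functions orthogonal to all $B_s$ in $L^2(m_\theta)$.

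Let $\hat y$ be a point of $\mathcal M$ nearest to $n/L$, and consider the statistic $(\hat y,\sqrt L\,(n/L-\hat y))$. Under $P_\theta$ it converges in distribution, jointly with $\Delta_\theta$. The limit consists of $y(\theta)$ and the normal component of the Gaussian count noise. Testing $Q_L$ against bounded continuous functions of this statistic gives
\[
\liminf\|Q_L\|\ge\E\big|\E[\,g_\theta(t,\Delta^\circ_\theta)\mid\mathcal G\,]-1\big| .
\]
Here $\mathcal G$ is generated by $y(\theta)$ and by $W(\sqrt{I_\theta}f)$ for the normal vectors $f$. In the lossless case we also require $\int f\,dm_\theta=0$.

By injectivity, $y(\theta)$ determines $I_\theta$, and the tangent space at $y(\theta)$ determines the span of the $B_s$. Up to null sets, the $\sigma$-algebras $\mathcal G$ thus increase with the partition and are contained in that of $(I_\theta,W)$. The admissible $f$ become dense in the orthogonal complement of the $B_s$ (and of $1$ in the lossless case), because only finitely many linear constraints are imposed. This complement contains $u\cdot C$ for almost all phases with the given pattern. So $\bar g$ is measurable with respect to the limiting $\sigma$-algebra. By martingale convergence, $\E[g\mid\mathcal G]=\E[\bar g\mid\mathcal G]\to\bar g$ in $L^1$. This proves Theorem~\ref{thm:2}. \epf

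\emph{Proof of Theorem~\ref{thm:3}.} Fix one of these partitions, and regard $y$ also as a function of the populations $\nu'$. The condition $J_\theta\ne0$ means that some $\partial y/\partial\nu_s$ is not tangent to $\mathcal M$, so the Jacobian of $y$ in $(\nu',\theta)$ has rank above $q$ at $\nu'=\nu$. If this holds on a set of positive measure, it holds for a.e.\ $\theta$ by analyticity.

Under $P_\rho$ we have $n/L=y(\nu+\sigma_L\chi_L,\theta)+O(L^{-1/2})$ in probability. If $\sigma_L\to0$, then ${\rm dist}(n/L,\mathcal M)/\sigma_L$ converges in distribution to the length of the normal part of $\chi\cdot\partial_\nu y$. This is almost surely positive. If $\sigma_L=1$, the set of $(\nu',\theta)$ with $y\in\mathcal M$ is semialgebraic and, by the rank condition, has no interior. It therefore has measure zero. In both cases $\sqrt L\,{\rm dist}(n/L,\mathcal M)\to\infty$ in probability. Under $P_{\rm mf}$ the same quantity is bounded in probability. \epf

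\section{Derivation of the error for equal populations}
\label{app:B}

We first take $k=L$ and write $t$ for $t^{(L)}$. Put $\gamma=1/100$ and $Y=L^{2\gamma}$. By the moment assumption, conditioning on $|t|\le L^\gamma$ changes $P_\rho$ by $o(L^{-1/3})$ and the second moment by $o(1)$. We therefore assume $|t|\le L^\gamma$. Below, $c$ denotes positive constants.

\emph{Likelihood ratio.} Let $\Psi(\delta)=\prod_i\sqrt2\cos[(x_i-\delta)/2]$, so that $\Psi(\delta)^2$ is the mean-field density with phase $\delta$. The Fourier coefficients of $\Psi$ are the wave functions of $|N_a,N_b\rangle$, multiplied by $\sqrt{p_t}$, where
\[
p_t=2^{-L}\binom L{N_a}=\sqrt{\frac2{\pi L}}\;e^{-t^2/2}\Big[1+O\Big(\frac{1+t^4}L\Big)\Big].
\]
Put $b_i=\tan(x_i/2)$ and
\[
f(y)=\frac{\Psi(2y/\sqrt L)}{\Psi(0)}=\prod_i\Big(\cos\frac y{\sqrt L}+b_i\sin\frac y{\sqrt L}\Big).
\]
The ratio of the number-state density to $P_{\rm mf}$ is exactly
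\begin{equation}
\ell_t=\frac1{\pi\sqrt L\,p_t}\,\frac{\left|\int f(y)e^{ity}\,dy\right|^2}{\int f(y)^2\,dy},
\label{eq:ell}
\end{equation}
with the integrals over $|y|\le\pi\sqrt L/2$. Let $\ell$ be its average over $t$. Since $\ell$ is invariant under a common shift of the positions, $\dtv=\frac12\E_0|\ell-1|$, where $\E_0$ refers to the mean field with $\delta=0$.

\emph{Typical records.} Under $\E_0$ the $b_i$ are independent, with density $(2/\pi)(1+b^2)^{-2}$ and $\E_0b^2=1$. Define
\[
U=L^{-1/2}\sum_ib_i,\qquad H=L^{-1}\sum_i(b_i^2-1),\qquad V=L^{-3/2}\sum_i(1+|b_i|^3).
\]
The probability that $b^2>r$ is asymptotic to $(4/3\pi)r^{-3/2}$. By the stable limit theorem \cite{Feller}, $L^{1/3}H$ converges in distribution to the centered stable variable $\zeta$ with L\'evy density $(2/\pi)r^{-5/2}$ on $r>0$. Thus, for $u>0$,
\[
\E e^{iu\zeta}=\exp\Big(-\frac8{3\sqrt\pi}\,e^{i\pi/4}u^{3/2}\Big).
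\]
Using $\int_0^\infty(1-e^{-\beta u^{3/2}})u^{-2}du=\beta^{2/3}\Gamma(1/3)$ for $\re\beta>0$, we obtain
\begin{equation}
\E|\zeta|=\frac2\pi\int_0^\infty\frac{1-\re\E e^{iu\zeta}}{u^2}\,du=\frac8{(9\pi)^{1/3}\,\Gamma(2/3)} .
\label{eq:zeta}
\end{equation}

The variables $L^{1/3}H$ have bounded absolute moments of order $5/4$, and so are uniformly integrable. To see this, split $b_i^2$ at $L^{2/3}$ and center both parts. The lower part contributes a bounded variance. For the upper part, use the inequality $\E|\sum_iX_i|^{5/4}\le2\sum_i\E|X_i|^{5/4}$ for independent centered variables \cite{vBE}. The tail of $b$ also gives $\E_0\min(V,1)=O(L^{-1/2}\ln L)$.

Let $G$ be the event on which
\begin{gather*}
V\le L^{-7\gamma},\qquad|H|\le L^{-3\gamma},\qquad|U|\le L^\gamma,\\
\int_{|y|>Y}|f|\,dy\le e^{-cY^2},\qquad\int_{|y|>Y}f^2\,dy\le e^{-cY^2}\int f^2\,dy .
\end{gather*}
For small enough $c$, its complement has probability $o(L^{-1/3})$. The five conditions are checked as follows.
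\begin{itemize}
\item The first two follow from Markov's inequality and the moment bounds above.
\item For the third, apply Hoeffding's inequality to the random signs of the $b_i$. The probability that $|U|>L^\gamma$ and $H\le1$ is at most $2e^{-Y/4}$.
\item For the fourth, $\E_0|f(y)|=(1-D)^L\le e^{-cy^2}$, where $D$ is taken at the phase difference $2y/\sqrt L$. Here we used Lemma~\ref{lem:D} and shift invariance. Apply Markov's inequality.
\item For the fifth, the mean of $\int_{|y|>Y}f^2/\int f^2$ is the probability that a uniform phase and an independent draw from its posterior differ by more than $2Y/\sqrt L$. Each of the two has the same joint law with the record. By Hoeffding's inequality, each lies within $Y/\sqrt L$ of $\arg\sum_ie^{ix_i}$, except with probability $O(e^{-cY^2})$. Apply Markov's inequality again.
\end{itemize}

\emph{Expansion.} On $G$ we have $Y^3V\le L^{-\gamma}$, and hence $Y\max_i|b_i|/\sqrt L\to0$. Taylor expansion of the logarithm gives, for complex $|y|\le2Y$,
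\[
f(y)=e^{Uy-ay^2/2}\,[1+O(Y^3V)],\qquad a=2+H .
\]
The denominator in Eq.~(\ref{eq:ell}) is therefore $\sqrt{\pi/a}\,e^{U^2/a}[1+O(Y^3V)]$.

In the numerator, move the segment $[-Y,Y]$ to the line $\im y=t/a$, on which the Gaussian integrand has constant phase. The shifted segment contributes $\sqrt{2\pi/a}\,e^{(U+it)^2/2a}[1+O(Y^3V)]$, whose modulus is at least $c\,e^{-Y}$. The two vertical segments and the region $|y|>Y$ contribute $O(e^{-cY^2})$, which is absorbed in the error because $V\ge L^{-1/2}$. Since $(1+t^2)|H|\le2L^{-\gamma}$, we obtain, uniformly on $G$,
\[
\ell_t=\sqrt{\frac2a}\;e^{t^2/2-t^2/a}\,[1+O(Y^3V)]
=1+\frac{t^2-1}4H+O\big((1+t^4)H^2+Y^3V\big).
\]

Now average over $t$. The errors satisfy $\E_0[H^2;G]\le L^{-3\gamma}\E_0|H|$ and $\E_0[Y^3V;G]=O(L^{6\gamma-1/2}\ln L)$, and both are $o(L^{-1/3})$. Uniform integrability gives $\E_0[|H|;G^c]=o(L^{-1/3})$. Since $\E_0\ell=1$ and $\E_0H=0$, it follows that $\E_0[\ell;G^c]=o(L^{-1/3})$ as well. Altogether,
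\begin{equation}
\E_0\Big|\ell-1-\frac{F-1}4H\Big|=o(L^{-1/3}).
\label{eq:lin}
\end{equation}
Hence $L^{1/3}\dtv\to|F-1|\,\E|\zeta|/8$. By Eq.~(\ref{eq:zeta}), this is Eq.~(\ref{eq:rate}) for $k=L$.

\emph{Partial detection.} The likelihood ratio for $k$ positions is the conditional expectation of $\ell$ under $P_{\rm mf}$, given $x_1,\dots,x_k$. Use Eq.~(\ref{eq:lin}) with a uniformly random $\delta$ and $b_i=\tan[(x_i-\delta)/2]$. The terms of $H$ with $i>k$ have conditional mean zero.

Next apply Eq.~(\ref{eq:lin}) to a number state of $k$ photons with $|N_a-N_b|\le1$. It shows that $\sum_{i\le k}(b_i^2-1)$ agrees with a function of $x_1,\dots,x_k$ alone, up to an error of mean modulus $o(k^{2/3})$. Conditioning therefore leaves this sum unchanged to that accuracy, and
\[
\dtv=\frac{|F-1|}{8L}\,k^{2/3}\,\E|\zeta|+o(L^{-1/3}).
\]
This proves Theorem~\ref{thm:4}. \epf

\begin{thebibliography}{99}
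\bibitem{Magyar} G. Magyar and L. Mandel, Nature \textbf{198}, 255 (1963).
\bibitem{Andrews} M. R. Andrews \textit{et al.}, Science \textbf{275}, 637 (1997).
\bibitem{JY} J. Javanainen and S. M. Yoo, Phys. Rev. Lett. \textbf{76}, 161 (1996).
\bibitem{CD} Y. Castin and J. Dalibard, Phys. Rev. A \textbf{55}, 4330 (1997).
\bibitem{Molmer} K. M{\o}lmer, Phys. Rev. A \textbf{55}, 3195 (1997).
\bibitem{Laloe} F. Lalo\"e, arXiv:quant-ph/0409097.
\bibitem{Nara} M. Naraschewski \textit{et al.}, Phys. Rev. A \textbf{54}, 2185 (1996).
\bibitem{Dragan} A. Dragan and P. Zi\'n, arXiv:quant-ph/0703273.
\bibitem{Polkovnikov} A. Polkovnikov, arXiv:cond-mat/0606672.
\bibitem{IGD} A. Imambekov, V. Gritsev, and E. Demler, arXiv:cond-mat/0703766.
\bibitem{SR} A. L. Shelankov and J. Rammer, EPL \textbf{83}, 60002 (2008).
\bibitem{ML} W. J. Mullin and F. Lalo\"e, arXiv:0908.3012.
\bibitem{KY} T. Kawakubo and K. Yamamoto, arXiv:1401.0436; see also arXiv:1111.1035.
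\bibitem{Shch} V. S. Shchesnovich, arXiv:1304.6675.
\bibitem{Engl} T. Engl, J. D. Urbina, Q. Hummel, and K. Richter, arXiv:1502.07483.
\bibitem{Botero} A. Botero, H. de Guise, and O. Melo-Vargas, arXiv:2607.10632.
\bibitem{vdV} A. W. van der Vaart, \textit{Asymptotic Statistics} (Cambridge University Press, 1998).
\bibitem{DF} P. Diaconis and D. Freedman, Ann. Probab. \textbf{8}, 745 (1980).
\bibitem{KK} P. L. Kelley and W. H. Kleiner, Phys. Rev. \textbf{136}, A316 (1964).
\bibitem{Campos} R. A. Campos, B. E. A. Saleh, and M. C. Teich, Phys. Rev. A \textbf{40}, 1371 (1989).
\bibitem{BCR} J. Bochnak, M. Coste, and M.-F. Roy, \textit{Real Algebraic Geometry} (Springer, 1998), Chaps.~2 and 9.
\bibitem{Feller} W. Feller, \textit{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed. (Wiley, 1971), Chap.~XVII.
\bibitem{vBE} B. von Bahr and C.-G. Esseen, Ann. Math. Statist. \textbf{36}, 299 (1965).
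\end{thebibliography}

\end{document}
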